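\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathsf{T}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Large Gauss sums and Hausdorff dimension]
{Large Gauss sums and Hausdorff dimension: an elementary proof}
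\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker, Chen and Shparlinski have determined, for every $\alpha\in(1/2,1)$,
the Hausdorff dimension of the set of coefficients at which quadratic Weyl
sums of length $N$ reach the size $N^\alpha$ infinitely often. We give a
short self-contained proof of their formula, which also applies inside any
square. It uses neither the structure theorem for large Gauss sums nor any
result of metric Diophantine approximation. The only arithmetic inputs are
the divisor bound and Chebyshev's estimate for the number of primes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Set-up and motivation}
Let $\T=[0,1]^2$ and $\e(z)=\exp(2\pi i z)$. With a point
$\vx=(x_1,x_2)\in\T$ we associate the \textit{Gauss sums}
$$
G(\vx;N)=\sum_{n=1}^N \e\left(x_1n+x_2n^2\right),\qquad N\in\N.
$$
Outside a set of Lebesgue measure zero these sums are bounded by
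$N^{1/2+o(1)}$, see~\cite[Appendix~A]{ChSh-AM}. So for $\alpha\in(1/2,1)$
the exceptional set
$$
\cE_{2,\alpha}=\{\vx\in\T:~|G(\vx;N)|\ge N^\alpha
\text{ for infinitely many } N\in\N\}
$$
is a null set, and one asks for its Hausdorff dimension. We use the
following standard form of the definition, see~\cite[Chapter~2]{Falconer}.

\begin{definition}
The Hausdorff dimension $\dim\cF$ of $\cF\subseteq\R^2$ is the infimum of
those $s>0$ for which $\cF$ has countable covers by squares, with side
lengths $r_i$, such that $\sum_i r_i^s$ is arbitrarily small.
\end{definition}

It makes no difference whether the squares are open or closed.

Chen and Shparlinski~\cite{ChSh-AM,ChSh-JNT} have given lower and upper
bounds which show that $0<\dim\cE_{2,\alpha}<2$. The heuristics of Chen,
Kerr, Maynard and Shparlinski~\cite[Section~8]{CKMS} predict the exact
value, and this prediction has been proved by Baker, Chen and
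Shparlinski~\cite[Theorem~2.1]{BCS}. For a one-dimensional analogue, with a
supremum over $x_2$, see Barron~\cite{Barron}.

\subsection{Results and methods}
Our purpose is to prove~\cite[Theorem~2.1]{BCS}, in the whole range of
$\alpha$, from first principles. Both the upper and the lower bound come
from one property of the maximal sums
$$
G^*(\vx;N)=\max_{1\le M\le N}|G(\vx;M)|,
$$
namely that they vary by at most a constant factor on any rectangle of size
$N^{-1}\times N^{-2}$.

We take only two classical arithmetic facts for granted:
\begin{itemize}
\item the \textit{divisor bound}: for any $\eps>0$, an integer $m\ne0$ has
$O(|m|^\eps)$ divisors;
\item \textit{Chebyshev's estimate}: for $Q\ge4$, the interval $(Q/2,Q]$
contains $\gg Q/\log Q$ primes.
\end{itemize}

\subsection{Notation}
Each of $U=O(V)$, $U\ll V$ and $V\gg U$ means that $|U|\le cV$, where $c$
depends at most on the fixed parameters $\alpha$, $\beta$, $s$ and $\eps$.
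We write $\lambda$ for the Lebesgue measure on $\R^2$. A rectangle is always
a product of two intervals, and the same applies to squares.

\section{The result}

\subsection{Dimension of the set of large Gauss sums}
The case $\fQ=\T$ of the following statement is~\cite[Theorem~2.1]{BCS}.
Arbitrary squares require no additional work.

\begin{theorem}
\label{thm:main}
Let $\alpha\in(1/2,1)$ and let $\fQ\subseteq\T$ be a closed square of
positive area. Then
$$
\dim\left(\cE_{2,\alpha}\cap\fQ\right)=
\begin{cases}
7/2-3\alpha & \text{if } 1/2<\alpha\le 5/6,\\
6(1-\alpha) & \text{if } 5/6<\alpha<1.
\end{cases}
$$
\end{theorem}

In the proof we write the right hand side as $\sigma(\gamma)$, where
$$
\gamma=2(1-\alpha)\in(0,1)\qquad\text{and}\qquad
\sigma(t)=\min\left\{3t,\frac{1+3t}{2}\right\}.
$$

\subsection{Comparison}
The upper bound in~\cite{BCS} starts from Baker's structure
theorem~\cite[Lemma~5.1]{BCS}, by which a large Gauss sum forces a good
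simultaneous rational approximation to $x_1$ and $x_2$. This is turned into
a moment bound for shifted sums against fractal measures, and then the
Frostman Lemma and the G\'al--Koksma Theorem are applied. One could bypass
the last two tools by covering the resulting neighbourhoods of rational
points directly, but the structure theorem would remain. We only count the
rectangles on which the sums are large, without locating them. Thus our
upper bound involves no rational approximations.

The lower bound in~\cite{BCS} uses estimates of incomplete Gauss sums to
reduce the question to a theorem of Rynne~\cite[Theorem~1]{Rynne} on
weighted approximation with restricted denominators. For unrestricted
denominators, another route to Rynne's formula is the mass transference
principle of Wang, Wu and Xu~\cite{WWX}. We need only complete sums, and
the role of these theorems is taken by a count of fractions
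(Lemma~\ref{lem:squares}) and an application of dominated convergence
(Section~\ref{sec:nested}).

The other results of~\cite{BCS}, on higher degrees and on one-parametric
families, are not considered here.

\subsection{Ideas behind the proof}

\subsubsection*{Upper bound}
We follow the scheme of Chen and Shparlinski~\cite{ChSh-JNT}, see also
Wooley~\cite{Wool}: a large value persists on a rectangle, and a mean value
estimate limits the number of such rectangles. In~\cite{ChSh-JNT} the sums
are perturbed term by term, which allows rectangles of size about
$N^{\alpha-2}\times N^{\alpha-3}$ and gives a bound that is not sharp. For
$G^*$, the familiar removal of a smooth weight by partial summation allows
the size $N^{-1}\times N^{-2}$, and with this change the scheme loses
nothing. The mean value estimate is the classical quadratic case of
Vinogradov's mean value theorem, combined with the dyadic decomposition of
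Rademacher and Menshov. We include its proof.

\subsubsection*{Lower bound}
As in~\cite{BCS,ChSh-AM}, we use neighbourhoods of rational points with
prime denominators. Taking the primes from a dyadic range and using the
spacing of fractions is a standard step in the proof of the
Jarn\'{\i}k--Besicovitch theorem, see~\cite[Theorem~10.3]{Falconer}.
The natural measures on these neighbourhoods tend to $\lambda$ and give
uniformly little mass to small squares. The principle that conditions of
this kind force a limsup set to have large dimension is due to Persson and
Reeve~\cite{PeRe}, building on Falconer~\cite{Falc-LI};
see~\cite{Erik,He} for related criteria. We prove what we need directly:
given a cover which is too economical, we find nested rectangles shrinking
to a point of $\cE_{2,\alpha}$ that the cover misses. No measure on a
Cantor set has to be constructed or estimated.

\section{Continuity of maximal Gauss sums}

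\begin{lemma}
\label{lem:cont}
If $|x_1-y_1|\le N^{-1}$ and $|x_2-y_2|\le N^{-2}$, then
$$
G^*(\vy;N)\le 14\,G^*(\vx;N).
$$
\end{lemma}

\begin{proof}
Put $\psi_n=\e\left((y_1-x_1)n+(y_2-x_2)n^2\right)$. For $M\le N$, partial
summation gives
$$
G(\vy;M)=G(\vx;M)\psi_M+\sum_{n=1}^{M-1}G(\vx;n)(\psi_n-\psi_{n+1}).
$$
Here $|\psi_M|=1$ and
$$
\sum_{n=1}^{M-1}|\psi_n-\psi_{n+1}|
\le 2\pi\sum_{n=1}^{N-1}\left(\frac1N+\frac{2n+1}{N^2}\right)\le4\pi .
$$
It remains to note that $1+4\pi<14$.
\end{proof}

\section{Proof of the upper bound of Theorem~\ref{thm:main}}

\subsection{Mean values of maximal Gauss sums}

\begin{lemma}
\label{lem:mean}
For any $\eps>0$ and $N=2^k$, $k\in\N$, we have
$$
\int_{\T}G^*(\vx;N)^6\,d\vx\ll N^{3+\eps}.
$$
\end{lemma}

\begin{proof}
Let $J$ be the number of solutions of
\begin{equation}
\label{eq:system}
n_1^j+n_2^j-n_3^j=n_4^j+n_5^j-n_6^j,\qquad j=1,2,
\end{equation}
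in integers $1\le n_1,\ldots,n_6\le N$. Put $u=n_4-n_6$ and $v=n_5-n_6$. By
the linear equation, a solution is determined by $n_1,n_2,n_3,u,v$.
Subtracting the quadratic equation from the square of the linear one, we
get
$$
(n_1-n_3)(n_2-n_3)=uv.
$$
The left hand side vanishes for $O(N^2)$ triples $(n_1,n_2,n_3)$, and each
of them leaves $O(N)$ pairs $(u,v)$. Any other triple leaves
$O(N^{\eps/2})$ pairs, by the divisor bound. Hence $J\ll N^{3+\eps/2}$.

For each $m=0,\ldots,k$, split $\{1,\ldots,N\}$ into blocks of $2^m$
consecutive integers. By the binary expansion of $M\le N$, the set
$\{1,\ldots,M\}$ is a disjoint union of at most $k+1$ blocks. So the
H\"older inequality gives
$$
G^*(\vx;N)^6\le(k+1)^5\sum_{\cI}
\left|\sum_{n\in\cI}\e\left(x_1n+x_2n^2\right)\right|^6,
$$
where $\cI$ runs over all the blocks. By orthogonality, the integral of the
term indexed by $\cI$ counts the solutions of~\eqref{eq:system} with all
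variables in $\cI$. Blocks of the same length are disjoint, so together
they contribute at most $J$. Therefore the integral in the lemma is at most
$(k+1)^6J\ll N^{3+\eps}$.
\end{proof}

\subsection{Concluding the proof}
For $N=2^k$, tile $\T$ by $N^3$ closed rectangles of size
$N^{-1}\times N^{-2}$. Let $\fB_k$ consist of the tiles containing a point
$\vx$ with $G^*(\vx;N)\ge N^\alpha/2$. By Lemma~\ref{lem:cont}, the maximal
sum is at least $N^\alpha/28$ everywhere on such a tile. Thus
Lemma~\ref{lem:mean} gives $\#\fB_k\cdot N^{-3}N^{6\alpha}\ll N^{3+\eps}$,
that is,
$$
\#\fB_k\ll N^{3\gamma+\eps}.
$$
If $|G(\vx;M)|\ge M^\alpha$ and $N/2<M\le N$, then
$G^*(\vx;N)\ge N^\alpha/2$. Hence, for every $k_0$, the tiles from the
families $\fB_k$ with $k\ge k_0$ cover $\cE_{2,\alpha}$.

Let $s>\sigma(\gamma)$. Then there are $h\in\{1,2\}$ and $\eps>0$ with
$$
hs>3\gamma+h-1+\eps.
$$
Cover each tile by $N^{h-1}$ squares of side $N^{-h}$. For the resulting
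cover of $\cE_{2,\alpha}$, the sum of the $s$-th powers of the sides is
$$
\ll\sum_{k\ge k_0}2^{k(3\gamma+\eps+h-1-hs)},
$$
which tends to zero as $k_0\to\infty$. Therefore
$\dim\cE_{2,\alpha}\le\sigma(\gamma)$.

\section{Proof of the lower bound of Theorem~\ref{thm:main}}

\subsection{Large values of Gauss sums}
We fix $\beta$ and $s$ with
$$
0<\beta<\gamma\qquad\text{and}\qquad 0<s<\sigma(\beta).
$$
Note that $\beta<1$ and $s<2$. Since $\sigma$ is continuous, it is enough to
show that $\dim(\cE_{2,\alpha}\cap\fQ)\ge s$.

We write $Q=N^\beta$ and consider only integers $N$ for which $Q\ge4$. Let
$\fR_N$ be the family of rectangles
$$
\cR_{p,a,b}=\left[\frac ap,\frac ap+\frac1N\right]\times
\left[\frac bp,\frac bp+\frac1{N^2}\right],
$$
where $p\in(Q/2,Q]$ is prime and $1\le a,b\le p-1$. They lie in $\T$ because
$p\le N$; they are allowed to overlap. By Chebyshev's estimate,
\begin{equation}
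\label{eq:card}
\#\fR_N\gg Q^3/\log Q.
\end{equation}

\begin{lemma}
\label{lem:large}
If $\vx$ lies in a rectangle of $\fR_N$ for infinitely many $N$, then
$\vx\in\cE_{2,\alpha}$.
\end{lemma}

\begin{proof}
Let $\vx\in\cR_{p,a,b}\in\fR_N$ and put $\vy=(a/p,b/p)$. Since
$p\nmid 2b$, we have
$$
|G(\vy;p)|^2=\sum_{m=0}^{p-1}\e\left(\frac{am+bm^2}{p}\right)
\sum_{n=1}^{p}\e\left(\frac{2bmn}{p}\right)=p.
$$
Summing over $\lfloor N/p\rfloor$ complete periods, we see that
$$
G^*(\vy;N)\ge\lfloor N/p\rfloor\sqrt p\ge N^{1-\beta/2}/2.
$$
As $1-\beta/2>\alpha$, Lemma~\ref{lem:cont} yields
$G^*(\vx;N)\ge N^\alpha$ once $N$ is large. Thus some $M\le N$ satisfies
$$
M\ge|G(\vx;M)|\ge N^\alpha\ge M^\alpha,
$$
and these inequalities also show that $M$ tends to infinity with $N$.
\end{proof}

\subsection{Distribution of the rectangles}
For a rectangle $\cA$ we put
$$
\mu_N(\cA)=\frac1{\#\fR_N}\sum_{\cR\in\fR_N}
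\frac{\lambda(\cA\cap\cR)}{\lambda(\cR)},\qquad
\nu_N(\cA)=\frac{\#\{\cR\in\fR_N:~\cR\subseteq\cA\}}{\#\fR_N}.
$$
Suppose that $\cA\subseteq\T$ has sides $\ell_1$ and $\ell_2$. Among the
$(p-1)^2$ rectangles with a given $p$, the number that meet $\cA$ and the
number that lie in $\cA$ are both of the form
$(\ell_1p+O(1))(\ell_2p+O(1))$. Summing over $p$, we find that each of
$\mu_N(\cA)$ and $\nu_N(\cA)$ equals
\begin{equation}
\label{eq:equi}
\lambda(\cA)+O\left((\ell_1+\ell_2)Q^{-1}+Q^{-2}\right).
\end{equation}
In particular, both tend to $\lambda(\cA)$ as $N\to\infty$.

\begin{lemma}
\label{lem:squares}
For any square $\cU$ of side $r\in(0,1]$ we have $\mu_N(\cU)\ll r^s$,
uniformly in $N$.
\end{lemma}

\begin{proof}
If $r\ge Q^{-1}$, then~\eqref{eq:equi} with $\cA=\cU\cap\T$ gives
$\mu_N(\cU)\ll r^2\le r^s$.

Now let $r<Q^{-1}$. If $\cR_{p,a,b}$ meets $\cU$, then $b/p$ lies in a fixed
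interval of length $r+N^{-2}\le r+Q^{-2}$. Distinct pairs $(p,b)$ give
fractions at least $Q^{-2}$ apart, so there are at most $rQ^2+2$ such pairs.
For each of them there are at most three values of $a$, since $a/p$ lies in
a fixed interval of length $r+N^{-1}\le2/p$. Furthermore, for every
$\cR\in\fR_N$ we have
$$
\frac{\lambda(\cU\cap\cR)}{\lambda(\cR)}\le w,\qquad\text{where}\quad
w=\min\{1,\,rN,\,r^2N^3\}.
$$
Recalling~\eqref{eq:card}, we obtain
\begin{equation}
\label{eq:mu}
\mu_N(\cU)\ll\left(rQ^{-1}w+Q^{-3}w\right)\log Q.
\end{equation}

Write $\sigma=\sigma(\beta)$. We bound the minimum $w$ by weighted geometric
means of its entries. First, $w\le(rN)^\beta=Qr^\beta$ and
$\sigma\le(1+3\beta)/2\le1+\beta$, so
$$
rQ^{-1}w\le r^{1+\beta}\le r^\sigma.
$$
Next, if $\beta\le1/3$, then $\sigma=3\beta\le1$ and
$w\le(rN)^\sigma=Q^3r^\sigma$. If $\beta>1/3$, then
$\sigma=(1+3\beta)/2\in(1,2)$ and again
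$$
w\le(rN)^{2-\sigma}\left(r^2N^3\right)^{\sigma-1}
=N^{2\sigma-1}r^\sigma=Q^3r^\sigma.
$$
Since $Q<1/r$, the bound~\eqref{eq:mu} now gives
$\mu_N(\cU)\ll r^\sigma\log(1/r)\ll r^s$.
\end{proof}

\subsection{Concluding the proof}
\label{sec:nested}
Suppose that $\dim(\cE_{2,\alpha}\cap\fQ)<s$. Then $\cE_{2,\alpha}\cap\fQ$
is covered by open squares $\cU_1,\cU_2,\ldots$ whose sides $r_i$ satisfy
$$
\sum_i r_i^s<\lambda(\fQ)\le1.
$$
Call a closed rectangle $\cA\subseteq\T$ \textit{light} if
$$
\sum_i\lambda(\cU_i\cap\cA)<\lambda(\cA).
$$
The square $\fQ$ is light, because $r_i^2\le r_i^s$.

We claim that a light rectangle $\cA$ contains a light member of $\fR_N$ for
all large $N$. Indeed, for any $N$ for which it does not, we have
$$
\nu_N(\cA)\le\frac1{\#\fR_N}\sum_{\substack{\cR\in\fR_N\\ \cR\subseteq\cA}}
\sum_i\frac{\lambda(\cU_i\cap\cR)}{\lambda(\cR)}
\le\sum_i\mu_N(\cU_i\cap\cA).
$$
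As $N\to\infty$, the left hand side tends to $\lambda(\cA)$
by~\eqref{eq:equi}. The $i$-th term on the right hand side tends to
$\lambda(\cU_i\cap\cA)$ for the same reason, and it is $O(r_i^s)$ uniformly
in $N$ by Lemma~\ref{lem:squares}. By dominated convergence, the right hand
side tends to $\sum_i\lambda(\cU_i\cap\cA)<\lambda(\cA)$. So the displayed
inequality fails for all large $N$, which proves the claim.

Applying the claim repeatedly, we obtain light rectangles
$$
\fQ\supseteq\cR_1\supseteq\cR_2\supseteq\ldots,\qquad
\cR_j\in\fR_{N_j},\quad N_1<N_2<\ldots.
$$
They are compact and their diameters tend to zero, so they shrink to a point
$\vx\in\fQ$. By Lemma~\ref{lem:large} we have $\vx\in\cE_{2,\alpha}$, and
hence $\vx\in\cU_i$ for some $i$. Since $\cU_i$ is open, it contains $\cR_j$
for large $j$, which is impossible as $\cR_j$ is light.

Thus $\dim(\cE_{2,\alpha}\cap\fQ)\ge s$, and Theorem~\ref{thm:main} is
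proved.

\end{document}
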